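\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Definable sets in strongly dependent ordered fields]{Definable sets in
strongly dependent expansions of ordered fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every definably complete, strongly dependent expansion of an
ordered field carries a canonical additive dimension, whose values are
rational with bounded denominator (Theorem~\ref{dimension}). Every definable
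set and every definable function is o-minimal outside a set of lower dimension
(Theorem~\ref{structure}). This applies to all strongly dependent expansions
of the real field, including those which define dense and codense sets.
\end{abstract}

\maketitle

\section{Introduction}

This article describes the sets definable in a definably complete expansion of
an ordered field whose theory is strongly dependent. We assume no bound on the
dp-rank, and nothing about the topological complexity of the basic relations.

Dolich and Goodrick began the study of strong expansions of ordered Abelian
groups in \cite{DG}, and analyzed their discrete definable sets further in
\cite{DG2}. A good deal is now known about the \emph{open core} of such a
structure, the reduct generated by its open definable sets. In the dense,
definably complete case the open core is locally o-minimal \cite{Fu,AG}, and
over the real numbers it has been classified \cite{Wa,AG}. These results do
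not describe the definable sets which are dense and codense in an interval.
Such sets are excluded in dp-rank $1$ \cite{Si}, but not in general.

Over a field the dense and codense sets are the whole problem, since there are
no infinite definable discrete sets and the open core is o-minimal. They do
occur: dense pairs of real closed fields \cite{vdD} are strongly dependent
\cite{BDO}, and so is Zhang's real field with green points \cite{Zh}. In dense
pairs, every definable set is o-minimal up to a set which is small in a
suitable sense. Eleftheriou, G\"unayd\i n and Hieronymi \cite{EGH} proved
structure theorems of this kind for a class of pairs, with a description of
the definable sets by formulas among their hypotheses. We show that strong
dependence alone produces both the notion of size and the structure theorem.

\begin{thm}\label{dimension}
Let $\mc R=\langle R;+,\cdot,<,\dots\rangle$ be a definably complete, strongly
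dependent expansion of an ordered field. There is a unique real-valued
function $d$ on the nonempty definable sets such that $d(R)=1$,
$d(X\times Y)=d(X)+d(Y)$, and $d(X)\le d(Y)$ whenever a definable map sends a
subset of $Y$ onto $X$. Moreover:
\begin{enumerate}
\item there is an integer $\nu\ge1$ such that all values of $d$ lie in
$\frac1\nu\mathbb N$;
\item for every definable family $(X_t)$ and every $\alpha$, the set
$\{t: d(X_t)=\alpha\}$ is definable;
\item $d(X\cup Y)=\max(d(X),d(Y))$;
\item if all fibers of a definable surjection $Z\to T$ have dimension $\beta$,
then $d(Z)=d(T)+\beta$;
\item on sets definable in the open core, $d$ is the o-minimal dimension.
\end{enumerate}
\end{thm}

Put $d(\emptyset)=-\infty$. Call a definable $X\subseteq R^n$ \emph{large} if
$d(X)=n$, and \emph{thin} otherwise. Our main result is the following.

\begin{thm}\label{structure}
Let $\mc R$ be as in Theorem~\ref{dimension}.
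\begin{enumerate}
\item For every definable $X\subseteq R^n$ there is an open definable $O$ such
that $X\triangle O$ is thin. In particular, every definable subset of $R$
differs from a finite union of intervals by a thin set.
\item Every definable function $R^n\to R$ agrees, outside a thin set, with a
function definable in the o-minimal open core of $\mc R$.
\end{enumerate}
\end{thm}

Thus infinite thin sets are the only obstruction to o-minimality.

\begin{cor}\label{omin}
For $\mc R$ as in Theorem~\ref{dimension}, the following are equivalent:
$\mc R$ is o-minimal; every thin subset of $R$ is finite; $\mc R$ has
definable Skolem functions.
\end{cor}

By contrast, an o-minimal open core and definable Skolem functions do not
imply o-minimality in general \cite{BCH}.

Theorem~\ref{dimension} allows fractional dimensions. The bi-colored
structures of \cite{JKP} depend on a real parameter, and in the ordered case
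they are strongly dependent exactly when it is rational. We expect them to
realize fractional dimensions, but we have not verified this.

\begin{quest}
Which integers occur as the least $\nu$ in Theorem~\ref{dimension}?
\end{quest}

In Section 2 we construct $d$ in any strong field. The argument is a definable
version of hashing by random linear maps \cite{CW}. In Section 3 we use $d$
and NIP to build a field topology $\tau$ in which large sets are almost open.
This is Johnson's canonical topology \cite{J1,J2}, with $d$ in the role of
dp-rank. The use of square roots in Proposition~\ref{local} also follows
Johnson \cite{J4}, who discovered that derivations can give rise to exotic
canonical topologies \cite{J3}. In Section 4 we show that $\tau$ is the order
topology. If it were not, definable completeness would let us recover a
definable derivation, which is impossible in a strong theory. Section 5
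contains the proofs of the results above, and an example showing that NIP
cannot be dropped.

\subsection{Notation and conventions}

``Definable'' allows parameters. An ordered structure is \emph{definably
complete} if every nonempty definable set which is bounded above has a
supremum. We work in a monster model $\mc U\succ\mc R$ with universe $U$, and
parameter sets are small. For $X,Y\subseteq U$, we write $X+Y$ and $XY$ for the
sets of sums and of products.

An \emph{inp-pattern} is an array of formulas
$\varphi_i(\bar x;\bar a_{ij})$, $j<\omega$, such that the $i$th row is
$k_i$-inconsistent and every choice of one formula from each row is
consistent. A theory is \emph{strong} if no inp-pattern in finitely many
variables has infinitely many rows. It is \emph{strongly dependent} if it is
strong and NIP. By compactness, to contradict strength it suffices to find
arbitrarily large finite patterns in which $\varphi_i$ and $k_i$ depend only
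on $i$.

\begin{fact}\label{core}
Let $\mc U$ be a strong, definably complete expansion of an ordered field.
\begin{enumerate}
\item \cite{Mi} The field is real closed. A nested definable family of
nonempty closed bounded sets has nonempty intersection.
\item \cite[Corollary 2.13(2)]{DG} There is no infinite definable discrete
subset of $U$. Hence $\mc U$ has \emph{uniform finiteness}: the finite members
of a definable family have bounded size.
\item \cite[Theorem A]{DMS} The open core of $\mc U$ is o-minimal.
\end{enumerate}
\end{fact}

In particular, every infinite definable subset of $U$ is dense in some
interval. Also, a continuous definable function on an open set is definable in
the open core, so it is $C^1$ on a dense open set.

\section{A Dimension for Strong Fields}

In this section $\mc U$ may be any expansion of an infinite field with a
strong theory. Write $X\preceq Y$ if a definable map sends a subset of $Y$
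onto $X$. This relation is transitive and compatible with Cartesian products.

\begin{lem}\label{paradox}
If $U^p\preceq U^q$ then $p\le q$.
\end{lem}

\begin{proof}
Otherwise there is a definable partial surjection $(g,h)\colon U^q\to
U^q\times U$. Let $f_i=h\circ g^{\circ i}$. For every $m$ the map
$(f_0,\dots,f_{m-1})$ is onto $U^m$, so the formulas $f_i(\bar x)=y$ give an
infinite inp-pattern.
\end{proof}

\begin{definition}
For a nonempty definable set $X$, let
\[d(X)=\inf\{p/q: X^q\preceq U^p\}.\]
\end{definition}

The least $p$ with $X^q\preceq U^p$ is subadditive in $q$, so it equals
$q\,d(X)+o(q)$. It follows that $d$ is monotone for $\preceq$, that
$d(X^q)=q\,d(X)$, and that $d(X\times Y)\le d(X)+d(Y)$. Nonempty finite sets
have dimension $0$, and $d(U^n)=n$ by Lemma~\ref{paradox}. The set
$(X\cup Y)^q$ is a finite union of copies of the sets $X^i\times Y^{q-i}$, and
one extra coordinate suffices to index them. Hence
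$d(X\cup Y)=\max(d(X),d(Y))$. For sets definable in $\mc R$, it makes no
difference whether $d$ is computed in $\mc R$ or in $\mc U$.

To get lower bounds we encode points by their images under a matrix. For
$X\subseteq U^n$, $x\in X$ and $p\ge1$, let
\[\Col_p(X,x)=\{C\in U^{p\times n}: Cx'=Cx\text{ for some }
x'\in X\setminus\{x\}\}.\]
A matrix outside this set \emph{isolates} $x$ in $X$. A matrix which kills a
given nonzero vector is determined by $n-1$ of its columns, so
\begin{equation}\label{col}
\Col_p(X,x)\preceq X\times U^{pn-p}.
\end{equation}

\begin{lem}\label{hash}
Let $X\subseteq U^n$ be definable and $p\ge1$.
\begin{enumerate}
\item If $d(X)<p$, then $d(\Col_p(X,x))<pn$ for every $x\in X$.
\item If any $k$ points of $X$ are isolated by a single $p\times n$ matrix,
then $d(X)\le p+pn/k$.
\item If $d(X)>p$, then finitely many of the sets $\Col_p(X,x)$ cover
$U^{p\times n}$.
\end{enumerate}
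\end{lem}

\begin{proof}
Part (1) follows from \eqref{col}. In (2), the points $x_1,\dots,x_k$ can be
recovered from $(C,Cx_1,\dots,Cx_k)$, so $X^k\preceq U^{pn+pk}$. Part (3)
follows from (2) with $k$ large.
\end{proof}

\begin{prop}\label{dim}
\begin{enumerate}
\item $d(X\times Y)=d(X)+d(Y)$.
\item Let $(X_t)$ be a definable family and $0\le\alpha<\beta$. Some formula
over the same parameters holds of $t$ when $d(X_t)\le\alpha$ and fails when
$d(X_t)\ge\beta$.
\item If $Z\subseteq T\times U^n$ and $d(Z_t)\le\alpha$ for all $t\in T$, then
$d(Z)\le d(T)+\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $X$ is nonempty and that $p/q<d(X)$ or $p=0$. By
Lemma~\ref{hash}(3) for $X^q$ and by \eqref{col}, there are $r$ and a finite
set $F$ with
\begin{equation}\label{lower}
U^{r+p}\preceq X^q\times U^r\times F.
\end{equation}
Multiply this by the corresponding relation for $Y$, with the same $q$ and with
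$p'$ in place of $p$. Taking dimensions gives $p+p'\le q\,d(X\times Y)$.

(2) Say $X_t\subseteq U^n$. Choose $p,q,k$ with $\alpha<p/q$ and
$p/q+pn/k<\beta$. Take the formula saying that any $k$ points of $X_t^q$ are
isolated by a single $p\times nq$ matrix, and apply Lemma~\ref{hash}(1) and
(2).

(3) Let $p/q>\alpha$. For $\bar t\in T^q$, the set $Z_{t_1}\times\dots\times
Z_{t_q}$ has dimension less than $p$. By Lemma~\ref{hash}(1), given $k$ points
in $k$ sets of this form, a single matrix isolates each point in its set. Hence
$Z^{qk}\preceq T^{qk}\times U^{pk}\times U^{pnq}$. Divide by $qk$ and let
$k\to\infty$.
\end{proof}

By (2), the set $\{t:d(X_t)\ge\beta\}$ is type-definable. So by compactness,
\emph{the supremum of the dimensions in a definable family is attained}.

For a tuple $a$ and a parameter set $B$, let $d(a/B)$ be the infimum of $d(X)$
over the $B$-definable sets $X\ni a$. By Proposition~\ref{dim}(2) and (3),
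\begin{equation}\label{sub}
d(ab/B)\le d(a/B)+d(b/Ba).
\end{equation}
The sets of dimension less than $\alpha$ are closed under finite unions. So if
all finite parts of a partial type over $B$ have dimension at least $\alpha$,
it has a realization $a$ with $d(a/B)\ge\alpha$. Call $a\in U^n$
\emph{generic} over $B$ if $d(a/B)=n$. By \eqref{sub}, subtuples of generic
tuples are generic.

\section{The Canonical Topology}

\begin{ass}
From now on $\mc U$ is a definably complete, strongly dependent expansion of an
ordered field.
\end{ass}

Let $G$ be one of the groups $\langle U^n;+\rangle$ or
$\langle U^\times;\cdot\rangle$, written additively. We write
$X\subseteq^*Y$, and say that $Y$ \emph{almost contains} $X$, if
$X\setminus Y$ is thin. Open boxes are large, being in definable bijection
with $U^n$. For definable $X,Y\subseteq G$ put
\[\Delta(X,Y)=\{g\in G: X\cap(g+Y)\text{ is large}\},\qquad
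\Delta(X)=\Delta(X,X).\]
These sets are type-definable.

\begin{lem}\label{delta}
Let $X$ and $Y$ be large.
\begin{enumerate}
\item Every definable $N\supseteq\Delta(X,Y)$ is large. In particular
$\Delta(X,Y)\ne\emptyset$.
\item If $g\in\Delta(X,Y)$ and $Z=X\cap(g+Y)$, then
$g+\Delta(Z)\subseteq\Delta(X,Y)$ and
$\Delta(Z)\subseteq\Delta(X)\cap\Delta(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n=d(G)$, and consider the difference map $X\times Y\to G$. Its fibers
over $G\setminus N$ are thin, and the supremum of their dimensions is attained.
By Proposition~\ref{dim}(3), the preimage of $G\setminus N$ has dimension less
than $2n$, and the preimage of $N$ has dimension at most $d(N)+n$. Since
$d(X\times Y)=2n$, part (1) follows. Part (2) is immediate.
\end{proof}

It follows that the sets $g+\Delta(Z)$, with $Z$ large, are a neighborhood
basis at $g$ for a translation-invariant topology $\tau_G$, in which every
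$\Delta(X,Y)$ is open. Taking $Z$ to be a small box shows that $\tau_G$ refines
the order topology. Every definable automorphism of $G$ is a homeomorphism.

\begin{prop}\label{group}
The topology $\tau_G$ is a group topology with a basis of large definable
neighborhoods of $0$. Every large set almost contains a definable set with
nonempty $\tau_G$-interior.
\end{prop}

\begin{proof}
Let $X$ be large and $Y=G\setminus X$. Consider finite families of large
subsets of $X$, starting with $\{X\}$. If some $h$ lies in
$\Delta(W,X)\cap\Delta(W,Y)$ for every member $W$, replace each $W$ by the two
sets $W\cap(h+X)$ and $W\cap(h+Y)$. Since the formula $x-y\in X$ is NIP, this
process stops, say at $W_1,\dots,W_m$.

The set $\bigcap_i\Delta(W_i,X)$ is open and contains $0$. It is covered by the
closed sets $G\setminus\Delta(W_i,Y)$, so one of these has interior. Thus for
some $W=W_i$, some $h_0$ and some large $Z$, the set $h_0+\Delta(Z)$ is
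disjoint from $\Delta(W,Y)$. By compactness there is a definable
$N\supseteq\Delta(Z)$ such that
\[W\subseteq^*h+X\quad\text{for all }h\in h_0+N.\]
Hence $N-N\subseteq\Delta(X)$. The set $N$ is a neighborhood of $0$, and it is
large by Lemma~\ref{delta}. This proves the first assertion.

Choose a definable neighborhood $N'$ with $N'-N'\subseteq N$, and choose $g$
such that $W'=W\cap(g+N')$ is large. Suppose that $Y'=Y\cap(g-h_0+N')$ is
large. Then there is $h\in\Delta(W',Y')$. We have
$h\in W'-Y'\subseteq h_0+N$ and $h\in\Delta(W,Y)$, a contradiction. So
$g-h_0+N'\subseteq^*X$.
\end{proof}

In particular, a thin set contains no nonempty $\tau_G$-open set. Write $\tau$
for the topology of $\langle U;+\rangle$ and $\tau_\times$ for that of
$U^\times$.

\begin{prop}\label{field}
The topology $\tau$ is a field topology, and the positive square root is
$\tau$-continuous at $1$.
\end{prop}

\begin{proof}
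Multiplication by a nonzero constant is a $\tau$-homeomorphism. We show that
$\tau$ and $\tau_\times$ agree on $U^\times$.

Let $V$ be a definable $\tau_\times$-neighborhood of $1$. It is large, so it
almost contains a definable set whose $\tau$-interior $O\subseteq U^\times$ is
nonempty. For $u\in OO^{-1}$, the set $O\cap uO$ is nonempty and $\tau$-open,
so $V\cap uV\neq\emptyset$. Hence $VV^{-1}$ contains the $\tau$-neighborhood
$OO^{-1}$ of $1$. So $\tau$ refines $\tau_\times$.

Conversely, let $N$ be a definable $\tau$-neighborhood of $0$. Choose a
definable $O_1\subseteq^*N$ and a large $X$ inside the $\tau_\times$-interior
of $O_1$. Choose a definable $O_2\subseteq^*X+1$ with nonempty
$\tau_\times$-interior, and $v\in X$ with $v+1$ in that interior. For a small
enough definable $\tau_\times$-neighborhood $V$ of $1$, we have
$vV\subseteq^*N$ and $(v+1)V\subseteq^*N+1$. Since $u-1=((v+1)u-1)-vu$, it
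follows that $V-1\subseteq^*N-N$. Let $N^*$ be the $\tau$-closure of $N-N$. The
part of the $\tau_\times$-interior of $V$ outside $1+N^*$ is a $\tau$-open
subset of a thin set, so it is empty. The sets $N^*$ form a basis at $0$, so
the two topologies agree.

Thus multiplication and inversion are $\tau$-continuous on $U^\times$. The
identity $xy=(1+x)(1+y)-1-x-y$ gives continuity of multiplication at $(0,0)$,
and hence everywhere. Finally, $x\mapsto x/\sqrt{|x|}$ is a definable
automorphism of $U^\times$.
\end{proof}

\section{The Canonical Topology is the Order Topology}

In this section we prove:

\begin{thm}\label{order}
The topology $\tau$ is the order topology.
\end{thm}

Throughout the section, ``neighborhood'' means definable $\tau$-neighborhood of
$0$. The words ``dense'', ``limit'' and ``continuous'' refer to the order.
Every neighborhood contains $N-N$ for some infinite definable $N$, so it is
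dense in an interval around $0$.

\subsection{The ring of bounded elements}

We will twice build an inp-pattern out of sums, in the spirit of
\cite[Lemma 2.10]{DG}. Suppose that $P_1,\dots,P_m\subseteq U$ are definable
and $F_1,\dots,F_m\subseteq U$ have $k$ elements each, and that for every $i$:
\begin{equation}\label{pattern}
\sum_{j\ne i}F_j\subseteq P_i\quad\text{and}\quad
(F_i-F_i)\cap(P_i-P_i)\subseteq\{0\}.
\end{equation}
Then the sets $c+P_i$, for $c\in F_i$, are the rows of a finite inp-pattern. So
this cannot happen for all $m$ and $k$ with $P_i$ taken from a definable family
which depends only on $i$.

A set $X$ is \emph{$\tau$-bounded} if every neighborhood contains $\lambda X$
for some $\lambda\ne0$. As in any field topology, finite sets are
$\tau$-bounded, and so are finite unions, sums and products of $\tau$-bounded
sets \cite{PZ}.

\begin{lem}\label{bounded}
There is a $\tau$-bounded neighborhood.
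\end{lem}

\begin{proof}
Otherwise there are symmetric neighborhoods $V_0\supseteq V_1\supseteq\cdots$
such that $V_{i+1}+V_{i+1}$ and $V_{i+1}V_{i+1}$ lie in $V_i$, and no nonzero
multiple of $V_i$ lies in $V_{i+1}$.

For $\kappa,\lambda\ne0$, the set $\kappa V_i$ is not covered by finitely many
translates of $\lambda V_{i+3}$. Indeed, suppose $\kappa V_i\subseteq
F+\lambda V_{i+3}$ with $F$ finite. Choose $\sigma\ne0$ with $\sigma F\subseteq
V_{i+2}$ and $\sigma\lambda\in V_{i+3}$. Then $\sigma\kappa V_i\subseteq
V_{i+1}$, a contradiction.

Fix $m$ and $k$. For $i=1,\dots,m$ in turn, choose $\lambda_i\ne0$ with
$\sum_{j<i}F_j\subseteq\lambda_iV_{7i+5}$, and choose a nonzero
$\kappa_i\in\bigcap_{j<i}\lambda_jV_{7i}$. Then choose $k$ elements of
$\kappa_iV_{7i}$ with pairwise differences outside $\lambda_iV_{7i+3}$, and let
$F_i$ be the set of these. For $j>i$ we have $F_j\subseteq\lambda_iV_{7j-1}$,
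so $\sum_{j>i}F_j\subseteq\lambda_iV_{7i+5}$. Thus \eqref{pattern} holds with
$P_i=\lambda_iV_{7i+4}$, a contradiction.
\end{proof}

Fix a symmetric $\tau$-bounded neighborhood $V\subseteq(-1,1)$, and a small
$M\prec\mc U$ over which it is defined. We call elements of $M$
\emph{standard}. Fix a standard $r_0>0$ such that $V$ is dense in
$(-r_0,r_0)$. Following \cite{PZ}, put
\[A=\bigcup_{\lambda\in M^\times}\lambda V,\qquad
J=\bigcap_{\lambda\in M^\times}\lambda V.\]
By elementarity, $A$ is the union of the $M$-definable $\tau$-bounded sets, and
$J$ is the intersection of the $M$-definable neighborhoods. So $A$ is a ring
containing $M$, and $J$ is an ideal of $A$. By Proposition~\ref{field}, $1+J$
is a multiplicative group closed under positive square roots.

Let $\mc O$ be the convex hull of $M$, and let $\mu$ be its ideal of
infinitesimals. Then $A\subseteq\mc O$ and $J\subseteq\mu$. By compactness,
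$J$ is dense in $\mu$. Put $\m=A\cap\mu$.

\begin{lem}\label{generation}
There is $m$ with the following property. For any $S_1,\dots,S_m\subseteq V$
there are $i\le m$, elements $e_j\in S_j$ for $j<i$, and $\rho\in M^\times$
such that $S_i\subseteq J+\rho\sum_{j<i}e_jV$.
\end{lem}

\begin{proof}
Suppose that $S_1,\dots,S_m$ is a counterexample, and fix $k$. We choose
$e_i\in S_i$ and $\sigma_i,\rho_i,\lambda_i\in M^\times$ so that
\eqref{pattern} holds for
\[F_i=\{c\sigma_ie_i:1\le c\le k\},\qquad
P_i=\lambda_iV+\rho_i\sum_{j<i}e_jV.\]
Below, $c$ ranges over $1,\dots,k$. Let $V'$ be an $M$-definable neighborhood
whose $m$-fold sum lies in $V$. At stage $i$, choose $\sigma_i$ and $\rho_i$
with $c\sigma_iV\subseteq\lambda_jV'$ and $c\sigma_j\in\rho_iV$ for all $j<i$.
These choices ensure the first condition in \eqref{pattern}.

Next choose $\rho\in M^\times$ with $\rho_i(V-V)\subseteq c\sigma_i\rho V$. By
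assumption there is $e_i\in S_i$ outside $J+\rho\sum_{j<i}e_jV$. By compactness
$e_i\notin\lambda V+\rho\sum_{j<i}e_jV$ for some $\lambda\in M^\times$. Choose
$\lambda_i$ with $\lambda_i(V-V)\subseteq c\sigma_i\lambda V$. Then
$c\sigma_ie_i\notin P_i-P_i$, which gives the second condition. The family
containing $P_i$ depends only on $i$, so there cannot be counterexamples for
every $m$.
\end{proof}

\begin{prop}\label{local}
The ring $A$ is local with maximal ideal $\m$, and $A/J$ has finite length. In
particular $\m^n\subseteq J$ for some $n$.
\end{prop}

\begin{proof}
Every element of $A$ has a nonzero standard multiple in $V$. So
Lemma~\ref{generation}, applied to singletons, bounds the length of chains of
ideals in $A/J$.

Suppose that $e\in A$ is idempotent modulo $J$. Then $(1-2e)^2\in1+J$, so
$|1-2e|\in1+J$. Hence $e\in J$ or $1-e\in J$. Thus the Artinian ring $A/J$ is
local, and its prime ideal $\m/J$ is maximal and nilpotent. Since
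$1+J\subseteq A^\times$, the ring $A$ is local as well.
\end{proof}

For $u\in U$ let $s(u)=\sup\{t\in V:tu\in V\}$, so that $0<s(u)\le1$.

\begin{lem}\label{reduced}
If $\m=J$, then $\tau$ is the order topology.
\end{lem}

\begin{proof}
Let $u\in\mc O$, and choose $t\in V$ with $tu\in V$ and $t>s(u)/2$. If
$t\in\m$, then both $t$ and $tu$ lie in $\m=J$. Then $2t$ and $2tu$ lie in $V$,
contradicting $2t>s(u)$. So $t$ is a unit of $A$, and $u\in A$. Hence
$A=\mc O$, and by compactness $[-1,1]\subseteq\lambda V$ for some $\lambda$.
\end{proof}

It remains to refute the following.

\begin{ass}\label{absurd}
In the next two subsections, $\m\ne J$.
\end{ass}

The example to keep in mind is $V=\{x:|x|<1,\ |\partial x|<1\}$ for a
derivation $\partial$. We are given only an approximation to such a set, and we
must recover a derivation exactly.

\subsection{A definable functional}

Write $x\approx y$ if $x-y\in\mu$, and $x\lesssim y$ if $x\le y$ or
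$x\approx y$. A \emph{functional} is an $A$-linear map $\ell\colon\m\to\mc
O/\mu$ which vanishes on $J$. We identify its values with representatives in
$\mc O$. ``Sufficiently small'' will mean smaller in absolute value than some
positive element of $U$, which may be infinitesimal. For a definable function
$f$ and a definable set $X$ with $0$ in its closure, put
\[\limsup\nolimits_X f=\inf_{\delta>0}\ \sup\{f(u):u\in X,\ |u|<\delta\}.\]

\begin{prop}\label{functional}
There are a nonzero functional $\ell$ and an $M$-definable function
$L\colon U\to U$ such that $L(u)\approx\ell(u)$ for all $u\in\m$. For each
standard $\lambda$, the function $|\ell|$ has a standard bound on
$\lambda V\cap\mu$.
\end{prop}

\begin{proof}
We first describe a definable family of bases of the $A/\m$-vector space
$E=\m/(\m^2+J)$, and then single out one coordinate functional. Let $m$ be the
dimension of $E$. It is finite and positive by Proposition~\ref{local} and
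Assumption~\ref{absurd}.

\medskip
\emph{Step 1: frames.} By Nakayama's lemma there are $e_1,\dots,e_m\in
V\cap\mu$ generating $\m$ modulo $J$. Apply Lemma~\ref{generation} with every
$S_i$ equal to a suitable standard multiple of $(V+V+V)\cap\mu$, and express
the resulting generators in terms of $\bar e$. We obtain a standard $\rho>0$
with
\begin{equation}\label{gen}
(V+V+V)\cap\mu\subseteq J+\rho\sum_ie_iV.
\end{equation}

Fix $n$ with $\m^n\subseteq J$. For $\eta>0$, let $N_\eta$ be the set of
products of $n$ elements of $V\cap(-\eta,\eta)$. It is a neighborhood. It
contains $J$ when $\eta$ is standard, and lies in $J$ when $\eta$ is
infinitesimal. Hence $\|x\|=\inf(\{1\}\cup\{\eta:x\in N_\eta\})$ is
infinitesimal exactly when $x\in J$.

Let $T_\eta$ be the set of tuples $\bar e$ from $V\cap(-\eta,\eta)$ such that
all sufficiently small elements of $V+V+V$ lie in $N_\eta+\rho\sum_ie_iV$.
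These sets shrink as $\eta$ decreases. By \eqref{gen} they are nonempty for
standard $\eta$, and so for all $\eta>0$.

Call $\bar e$ a \emph{frame} if it lies in $T_\eta$ for some infinitesimal
$\eta$. Since $J$ is dense in $\mu$, a frame satisfies
$(V+V)\cap\mu\subseteq J+\rho\sum_ie_iV$. So it is a basis of $E$. Its first
coordinate map is a nonzero functional $\ell_{\bar e}$, with
$|\ell_{\bar e}|\lesssim\rho$ on $(V+V)\cap\mu$.

For any $\bar e$ and any $u\ne0$, consider the tuples $\bar a\in V^m$ for which
$\|u-\rho\sum_ia_ie_i\|$ is within $|u|$ of its infimum. Let $L_{\bar e}(u)$ be
the supremum of $\rho a_1$ over these tuples, and put $L_{\bar e}(0)=0$. Then
$|L_{\bar e}|\le\rho$. If $\bar e$ is a frame, then
$L_{\bar e}\approx\ell_{\bar e}$ on $(V+V)\cap\mu$.

\medskip
\emph{Step 2: a functional is determined by $m$ numbers.} Put
$\eps=1/(4\rho m)$. Choose an $M$-definable symmetric neighborhood
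$N\subseteq V$ with
\[N+N\subseteq\eps V,\qquad
N+\rho\,(\underbrace{NV+\dots+NV}_{m})\subseteq\tfrac14V.\]
Choose a standard $\eta_0>0$ such that $N_{\eta_0}\subseteq N$ and $N$ is dense
in $(-2\eta_0,2\eta_0)$. Choose a standard $\bar e^{\,0}\in T_{\eta_0}$. The
sets $C_j=e^0_j+N$ lie in $V+V$ and have $0$ in their closures. Define
\[\ev(\bar e)=\bigl(\limsup\nolimits_{C_j}L_{\bar e}\bigr)_{j\le m}\in
[-\rho,\rho]^m.\]

We claim that frames with $\ev(\bar e)\approx\ev(\bar e')$ have
$\ell_{\bar e}=\ell_{\bar e'}$. Let $f=L_{\bar e}-L_{\bar e'}$ and
$\gamma=\limsup_V|f|$. The set $C_j$ has arbitrarily small elements at which
$f\gtrsim0$, and arbitrarily small elements at which $f\lesssim0$. Since
$C_j-C_j\subseteq\eps V$, linearity gives $|f(u_j)|\lesssim\eps\gamma$ for all
sufficiently small $u_j\in C_j$.

Now take $u\in V$ and $u_j\in C_j$, all sufficiently small, with
$|f(u)|\approx\gamma$. We have $u\in N+\rho\sum_ja_je^0_j$ for some $a_j\in V$.
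Replacing $e^0_j$ by $u_j$ gives $u=\rho\sum_ja_ju_j+\frac14v$ with $v\in V$,
and $v$ is as small as we like. Therefore
\[\gamma\lesssim\rho m\eps\gamma+\gamma/4=\gamma/2,\]
so $\gamma\approx0$. The sufficiently small elements of $V$ generate $\m$
modulo $J$, so the claim follows.

\medskip
\emph{Step 3: the function $L$.} By Fact~\ref{core}(1), some standard $z$ lies
in the closure of $\ev(T_\eta)$ for every $\eta>0$. So the sets
\[T'_\eta=\{\bar e\in T_\eta:\max_j|\ev(\bar e)_j-z_j|<\eta\}\]
are nonempty. By Step 2, all the frames lying in some $T'_\eta$ with $\eta$
infinitesimal give the same functional $\ell$. Put
$L_0(u)=\sup\{L_{\bar e}(u):\bar e\in T'_{|u|}\}$ and $L_0(0)=0$. Then $L_0$ is
$M$-definable, and $L_0\approx\ell$ on $V\cap\mu$. Finally, put
\[L(u)=\sup\{L_0(tu)/t: t\in V,\ tu\in V,\ t>s(u)/2\}.\]
For $u\in\m$ the element $s(u)$ is not infinitesimal, so
$L(u)\approx\ell(u)$. The bound on $\lambda V\cap\mu$ follows by linearity from
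the bound on $V\cap\mu$.
\end{proof}

\subsection{A definable derivation}

For $|a|<r_0$, define
\[w(a)=\limsup_{x\to a,\ x\in V}L(a-x).\]
On each set $\lambda V\cap(-r_0,r_0)$ with $\lambda$ standard, $|w|$ has a
standard bound. So $w$ is finite at standard points, and hence everywhere.

\begin{lem}\label{w}
For all but finitely many standard $a\in(-r_0,r_0)$,
\begin{equation}\label{weq}
w(a+u)\approx w(a)+\ell(u)\quad\text{for all }u\in\m.
\end{equation}
\end{lem}

\begin{proof}
Let $b\in A$ with $|b|<r_0$. We first show that
\begin{equation}\label{usc}
w(b+v)\lesssim w(b)+\ell(v)
\end{equation}
for all sufficiently small $v\in\m$, and for all $v\in\m$ if $b$ is standard.
Choose $x\in V$, as close to $b+v$ as we like, with
$L(b+v-x)\approx w(b+v)$. Under either hypothesis $L(b-x)\lesssim w(b)$, and
$L(b+v-x)\approx L(b-x)+\ell(v)$. This proves \eqref{usc}.

Define
\[\omega(a)=\limsup_{u\to0,\ u\in V}\bigl(w(a)+L(u)-w(a+u)\bigr),\]
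which is finite by the bounds above. For standard $a$ put
$\beta(a)=w(a)-\omega(a)$. Then
\begin{equation}\label{lsc}
w(a+u)-\ell(u)\gtrsim\beta(a)
\end{equation}
for all $u\in V\cap\mu$, and $\approx$ holds for some $u_0\in V\cap\mu$. In
fact \eqref{lsc} holds for all $u\in\m$. To see this, choose $u'\in J$
sufficiently close to $u$. By \eqref{usc} at $b=a+u$, we have
$w(a+u)-\ell(u)\gtrsim w(a+u')-\ell(u')$. So \eqref{weq} holds whenever
$\omega(a)\le0$.

For standard $\lambda\neq0$ and $\eta>0$, let
\[Z_{\lambda,\eta}=\{a\in\lambda V:|a|<r_0,\ \omega(a)>\eta\}.\]
Suppose this set is infinite. Then it is dense in a standard interval around
some standard $a\in(-r_0,r_0)$. Take $u_0$ as above, and take
$a'\in Z_{\lambda,\eta}$ sufficiently close to $a+u_0$. Then $a'-a\in\m$, and
\eqref{usc} at $b=a+u_0$ gives $w(a')-\ell(a'-a)\lesssim\beta(a)$. By
\eqref{lsc}, for every $v\in\m$,
\[w(a'+v)\gtrsim\beta(a)+\ell(a'-a)+\ell(v)\gtrsim w(a')+\ell(v).\]
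So $\omega(a')\lesssim0$, a contradiction. The sets $Z_{\lambda,\eta}$ are
therefore finite. They form a directed family, so by uniform finiteness their
union is finite. This union contains every standard $a$ with $\omega(a)>0$.
\end{proof}

\begin{lem}\label{cont}
Let $F$ be an $M$-definable function on an open subset of $U^j$. Suppose that
$F(a+u)\approx F(a)$ for every standard $a$ in its domain and every tuple $u$
from $\m$. Then $F$ is continuous.
\end{lem}

\begin{proof}
Fix a standard $a_0$ in the domain. The set $X=a_0+V^j$ is dense near $a_0$.
The hypothesis gives $F(a)=\lim_{x\to a,\,x\in X}F(x)$ for standard $a$ near
$a_0$, and by elementarity for all $a$ near $a_0$. So if $|F-F(a_0)|\le\eps$ on
the points of $X$ in a small open box around $a_0$, the same holds on the whole
box. Thus $F$ is continuous at standard points, and hence everywhere.
\end{proof}

\begin{prop}\label{derivation}
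There is a nonzero definable derivation of $U$.
\end{prop}

\begin{proof}
Choose a standard $r>0$ such that \eqref{weq} holds for all standard
$a\in(0,2r)$. By Lemma~\ref{cont}, the function
\[H(x,y)=w(x+y)-w(x)-w(y)\]
is continuous on $(0,r)^2$. So it is $C^1$ near some standard point
$(x_0,y_0)$. Put $w_0(x)=w(x_0+x)-w(x_0)$. Then $w_0(0)=0$, and $w_0$ satisfies
\eqref{weq} at all standard points near $0$. Let
$K(x,y)=w_0(x+y)-w_0(x)-w_0(y)$. Expanding shows that
\begin{align*}
K(x,y)={}&H(x_0+x,y_0+y)-H(x_0+x+y,y_0)\\
&-H(x_0,y_0+y)+H(x_0+y,y_0).
\end{align*}
So $K$ is $C^1$ near $(0,0)$. Its partial derivatives vanish there, because
$K(x,0)=K(0,y)=0$.

For standard $b$, let $\psi_b(x)=w_0(bx)-bw_0(x)$. Since $\ell(bu)=b\ell(u)$,
Lemma~\ref{cont} shows that $\psi_b$ is continuous near $0$. Hence it is $C^1$
near some small $y$. The identity
\[\psi_b(x)=\psi_b(x+y)-\psi_b(y)-K(bx,by)+bK(x,y)\]
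then shows that $\psi_b$ is differentiable at $0$. Put $D(b)=\psi_b'(0)$.
Differentiating the identities
\[\psi_{b+c}(x)=K(bx,cx)+\psi_b(x)+\psi_c(x),\qquad
\psi_{bc}(x)=\psi_b(cx)+b\psi_c(x)\]
at $0$ shows that $D$ is a derivation of $M$. The same formula defines a
derivation of $U$.

It remains to see that $D\ne0$. For $u,v\in\m$ we have $\ell(uv)=0$. So
Lemma~\ref{cont} shows that
\[Q(b,x)=w_0(bx)-bw_0(x)-xw_0(b)\]
is continuous near $(0,0)$, and thus definable there in the open core. We have
$D(b)=w_0(b)+\frac{\partial Q}{\partial x}(b,0)$. If $D=0$, then $w_0$ is
definable in the open core near $0$. It is then continuous at some small
standard point, and \eqref{weq} gives $\ell=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
By Lemma~\ref{reduced} and Proposition~\ref{derivation}, it suffices to show
that there is no nonzero definable derivation $D$. Suppose there is one. After
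rescaling, $Dt=1$ for some $t$. The kernel $C$ of $D$ is an infinite definable
subfield. It is dense in some interval, and therefore dense in $U$. For
$x=\sum_{i<m}c_it^i/i!$ with $c_i\in C$, the tuple $(x,Dx,\dots,D^{m-1}x)$ is
the image of $\bar c$ under a fixed unitriangular matrix. So these tuples are
dense in $U^m$, for every $m$. The formulas $j<D^ix<j+1$ then form an infinite
inp-pattern.
\end{proof}

\begin{cor}\label{box}
Every large subset of $U^n$ almost contains an open box.
\end{cor}

\begin{proof}
By Proposition~\ref{group}, it suffices to show that every
$\tau_{U^n}$-neighborhood of $0$ contains a box around $0$. It contains the
$n$-fold sum of $N-N$ for some large $N$. By Proposition~\ref{dim}(3), for each
coordinate axis some parallel line meets $N$ in a large subset $X$ of that
line. By Theorem~\ref{order}, the set $X-X\supseteq\Delta(X)$ contains an
interval of the axis around $0$. The sum of these $n$ intervals is a box.
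\end{proof}

\section{Proofs of the Main Theorems and an Example}

\subsection{Sets and functions}

In a definable family $(X_t)$, the condition that $X_t$ is large is
type-definable. By Corollary~\ref{box}, it is also equivalent to the existence
of a box $B$ with $B\setminus X_t$ thin, which is a disjunction of formulas. By
compactness, \emph{largeness is a definable condition}, over the parameters of
the family.

\begin{proof}[Proof of Theorem~\ref{structure}(1)]
Let $O$ be the union of the open boxes which $X$ almost contains. It is
definable over the same parameters as $X$. If $X\setminus O$ were large, it
would almost contain a box, and that box would lie in $O$. If $O\setminus X$
were large, it would almost contain a box meeting $O$. Some smaller box would
then be almost contained both in $X$ and in its complement. Both are
impossible, since boxes are large.
\end{proof}

\begin{lem}\label{fubini}
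If $Z\subseteq U^n\times U^m$ is thin, then
$T=\{x: Z_x\text{ is large}\}$ is thin. Hence, if $a$ is generic over $B$ and
$b$ is generic over $Ba$, then $ab$ is generic over $B$.
\end{lem}

\begin{proof}
Suppose that $T$ is large. Let $T_\delta$ be the set of $x$ such that $Z_x$
almost contains a cube of radius $\delta$ centered in
$[-1/\delta,1/\delta]^m$. These sets increase to $T$ as $\delta\to0$, so
$T^k=\bigcup_\delta T_\delta^k$. By Proposition~\ref{dim}(3), we get
$kn\le1+k\max_\delta d(T_\delta)$ for every $k$. So some $T_\delta$ is large.
Fix such a $\delta$.

Call a closed cube $Q$ \emph{good} if, for a large set of $x$, the fiber $Z_x$
almost contains a cube of radius $\delta$ centered in $Q$. The radii of good
cubes form a nonempty definable set. This set is closed under halving, since a
cube is a finite union of cubes of half its radius. By definable completeness
its infimum is $0$. Take a good $Q$ of radius less than $\delta/2$. Then
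$Q\subseteq^*Z_x$ for all $x$ in a large set $T'$. By
Proposition~\ref{dim}(3), $T'\times Q\subseteq^*Z$. So $Z$ is large, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}(2)]
Given $f$, apply part (1) to $\{(x,y):y<f(x)\}$, obtaining an open set $O$. By
Lemma~\ref{fubini}, for $x$ outside a thin set, $O_x\triangle(-\infty,f(x))$ is
thin. This set is a finite union of points and intervals, so it is finite. Thus
$f(x)=\sup O_x$, and $x\mapsto\sup O_x$ is definable in the open core.
\end{proof}

\subsection{Rationality and additivity of the dimension}

\begin{lem}\label{gap}
There is a real $\eps>0$ such that every thin subset of $U$ has dimension at
most $1-\eps$.
\end{lem}

\begin{proof}
Otherwise there are $Z_i\subseteq U$ with $d(Z_i)=1-\eps_i$, where $\eps_i>0$
and $\sum_i\eps_i<1$. Fix $m\ge2$, and let $X=Z_1\times\dots\times Z_m$. Then
$d(X)>m-1$. By Lemma~\ref{hash}(3), there is $z\in X$ with
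$d(\Col_{m-1}(X,z))=m(m-1)$. Let
\[Y=\{c\in U^m: z+xc\in X\text{ for some }x\ne0\},\]
and let $Y_1$ consist of the elements of $Y$ whose first nonzero coordinate is
$1$. Each matrix in $\Col_{m-1}(X,z)$ kills an element of $Y_1$. As in
\eqref{col}, we get $\Col_{m-1}(X,z)\preceq Y_1\times U^{(m-1)^2}$, so
$d(Y_1)\ge m-1$. Since $Y_1\times U^\times\preceq Y$, the set $Y$ is large. It
therefore almost contains a box $I_1\times\dots\times I_m$.

Given $k$, choose $c_{ij}\in I_i$, for $i\le m$ and $j\le k$, so that the whole
array is generic over the parameters used so far. Consider the formulas
\[x\ne0\ \wedge\ z_i+xc_{ij}\in Z_i.\]
Any choice of one $c_{ij}$ from each row is a generic point of the box. It lies
in $Y$, so the corresponding formulas are consistent. If $k_i$ formulas from
row $i$ were consistent, then a generic $k_i$-tuple would lie in a set which is
$\preceq U\times Z_i^{k_i}$. This is impossible when $k_i\eps_i>1$. We have
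contradicted strength.
\end{proof}

Fix $\eps$ as in Lemma~\ref{gap}.

\begin{lem}\label{extract}
Let $a\in U^n$, $\alpha=d(a/B)$ and $p=\lfloor\alpha\rfloor+1$. Then
$p-\alpha\ge\eps$. Moreover, there is a $p\times n$ matrix $C$, generic over
$Ba$, such that some subtuple of $Ca$ of length at least $\alpha-1/\eps$ is
generic over $BC$.
\end{lem}

\begin{proof}
By Proposition~\ref{dim}(1), there is $C$ with $d(aC/B)\ge\alpha+pn$. By
\eqref{sub}, $C$ is generic over $Ba$ and $d(a/BC)=\alpha$. By
Lemma~\ref{hash}(1), $C$ isolates $a$ in some $B$-definable set. So $a$ and
$u=Ca$ are interdefinable over $BC$, and $d(u/BC)=\alpha$.

Let $j$ be the number of indices $i$ for which $u_i$ is not generic over
$BCu_1\dots u_{i-1}$. By Lemma~\ref{gap} and \eqref{sub}, we have
$\alpha\le p-j\eps$, so $j\le1/\eps$. By Lemma~\ref{fubini}, the other $p-j$
coordinates form a generic tuple over $BC$. Since $\alpha<p$, we have $j\ge1$,
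and so $p-\alpha\ge\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
The three defining properties and part (3) were proved in Section 2. Suppose
that $d'$ also has the defining properties. Then $d'\le d$ by the definition of
$d$, so $d'$ vanishes on nonempty finite sets. Hence $d'\ge d$ by
\eqref{lower}. Part (5) follows from cell decomposition, since a $j$-dimensional
cell is in definable bijection with $U^j$.

Let $\alpha=d(X)$ for a nonempty $X$. Apply Lemma~\ref{extract} to a point of
maximal dimension in $X^q$. It shows that the fractional part of $q\alpha$ is
at most $1-\eps$, for every $q$. So $\alpha$ is rational, with denominator at
most $1/\eps$. This proves (1). Part (2) follows from (1) and
Proposition~\ref{dim}(2).

For (4), let $\alpha=d(T)$, and let $B$ contain all the parameters. We have
$d(Z)\le\alpha+\beta$ by Proposition~\ref{dim}(3). Choose $t\in T$ with
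$d(t/B)=\alpha$. Let $C$ and a subtuple $u$ of $Ct$ be given by
Lemma~\ref{extract}. Choose $z$ in the fiber over $t$ with $d(z/BCt)=\beta$.
Let $C'$ and a subtuple $v$ of $C'z$ be given by Lemma~\ref{extract} over
$BCt$. By Lemma~\ref{fubini}, the tuple $(u,C',v)$ is generic over $BC$. It is
definable from $(z,C')$ over $BC$. Comparing dimensions and cancelling the
length of $C'$, we get
\[d(Z)\ge\alpha+\beta-2/\eps.\]
Now apply this inequality to $Z^q\to T^q$, divide by $q$, and let
$q\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{omin}]
The first two conditions are equivalent by Theorem~\ref{structure}(1), and
o-minimal expansions of fields have definable Skolem functions. Suppose that
$\mc R$ has definable Skolem functions and an infinite thin $X\subseteq R$. The
set $X$ is dense in some interval $I$. So there is a definable $f$ with
$f(x,y)\in X\cap(x,y)$ for all $x<y$ in $I$. Outside a thin set, $f$ agrees
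with a function $g$ definable in the open core.

Decompose $\{(x,y)\in I^2:x<y\}$ into cells so that $g$ is $C^1$ on the open
ones. Suppose that a partial derivative of $g$ is nonzero on a box. Then
$g^{-1}(X)$ meets that box in a thin set, by Proposition~\ref{dim}(3), which
contradicts $f(x,y)\in X$. So $g$ is constant on each open cell, and $f$ takes
finitely many values outside a thin set. But the pairs $x<y$ in $I$ with none
of these values between them form a large set, a contradiction.
\end{proof}

\subsection{An example}

The dimension $d$ exists in every strong field, so one may ask whether
Theorem~\ref{structure} holds without NIP. It does not. Let $\mc R$ be a real
closed field expanded by a generic unary predicate $P$. This structure is
strong \cite[Section 3]{DG}, and it is definably complete because its open core
is o-minimal \cite{DMS}.

Let $I$ be an open interval and $a\in I$. For distinct nonzero
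$c_1,\dots,c_q$, genericity of $P$ gives $t\ne0$ such that $a+tc_i\in P\cap I$
for all $i$. So the set of such tuples $\bar c$, which has dimension $q$, is
$\preceq(P\cap I)^q\times R$. Hence $q\le q\,d(P\cap I)+1$ for every $q$, and
$P\cap I$ is large. The same argument shows that $I\setminus P$ is large. Thus
$P$ does not differ from any open set by a thin set.

\end{document}
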